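\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newtheorem*{main}{Main Theorem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Infinitely many main simple choreographies]{Infinitely many main simple choreographies of the planar Newtonian $N$-body problem for composite $N\ge 6$}
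\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu proved that the planar Newtonian $N$-body problem with equal masses has at least $2^{N-3}+2^{[(N-3)/2]}$ main simple choreographies. We prove that it has infinitely many whenever $N\ge 6$ is composite. The new solutions are obtained by replacing each mass of a linear chain with a small, rapidly rotating regular polygon.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

A periodic motion of $N$ equal masses under Newtonian attraction is a \emph{simple choreography} if the masses follow one closed curve at equal time intervals and never collide. The rotating regular $N$-gon is the classical example. The Figure-Eight was found numerically by Moore \cite{Mr93} and established by Chenciner and Montgomery \cite{CM00}. It was followed by eights with any odd number of masses \cite{FT04} and by the Super-Eight \cite{KZ03,Sh14}.

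One simple choreography may produce infinitely many others, by passing to subharmonics or by varying the angular momentum; see \cite{CGMS02,CF09,CDG}. Chenciner, Gerver, Montgomery and Sim\'o \cite{CGMS02} therefore proposed to count only the \textbf{main} simple choreographies, those which do not arise in this way. They found infinitely many for strong force potentials. For the Newtonian potential they conjectured that the number grows rapidly with $N$.

Yu \cite{Yu17} proved this conjecture by constructing $2^{N-3}+2^{[(N-3)/2]}$ \emph{linear chains} as action minimizers. Their braid types were determined by Kajihara, Kin and Shibayama \cite{KKS}. To our knowledge Yu's bound is still the best general one, and the number was not known to be infinite for any $N$. We prove the following.

\begin{main}
For every composite $N\ge 6$, the planar Newtonian $N$-body problem with equal masses has infinitely many distinct \textbf{main} simple choreographies. More precisely, there is a $c_N>0$ such that, for all large $A$, at least $c_NA^{3/2}$ of them have period $N$ and action at most $A$.
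\end{main}

Thus the finite bound is replaced by infinity on a set of $N$ of density one. The theorem does not cover prime $N$ or $N=4$, and we do not improve Yu's bound for those values.

We take all masses equal to one and put $\phi(a)=a/|a|^3$ for $a\in\cc\setminus\{0\}$. The positions $z_0,\dots,z_{N-1}\in\cc$ then obey $\ddot z_j=\sum_{k\ne j}\phi(z_k-z_j)$. Write $\Delta_jq(t)=q(t+j)-q(t)$, and call an $N$-periodic loop $q$ \emph{collision-free} if $\Delta_jq$ has no zero for $0<j<N$. A simple choreography of period $N$ is given by $z_j(t)=q(t+j)$, where $q$ is collision-free and
\begin{equation}\label{eq:newton}
\ddot q=\sum_{j=1}^{N-1}\phi(\Delta_jq).
\end{equation}
These loops are the collision-free critical points in $H^1(\rr/N\zz,\cc)$ of the action
$$\ac_N(q)=\int_0^N\Big(\frac12|\dot q|^2+\frac12\sum_{j=1}^{N-1}\frac1{|\Delta_jq|}\Big)\,dt .$$

We next make the words ``main'' and ``distinct'' precise. A \emph{relative choreography} is a continuous collision-free path $z:\rr\to\cc^N$, together with $T>0$, $\theta\in\rr$ and an $N$-cycle $\sigma$, such that
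$$z_j(t+T)=e^{i\theta}z_{\sigma(j)}(t)\quad\text{for all } j \text{ and } t.$$
The path need not solve Newton's equations. A simple choreography of period $N$ is regarded as a relative one with $T=1$, $\theta=0$ and $\sigma(j)=j+1 \bmod N$.

\begin{dfn}\label{def main}
A relative choreography is \textbf{derived} from another one if it is obtained from it by finitely many operations of the following kinds:
\begin{enumerate}
\item[(i)] traveling $r$ times, that is, replacing $(T,\theta,\sigma)$ by $(rT,r\theta,\sigma^r)$, where $r\ge1$ is coprime to $N$ so that $\sigma^r$ is an $N$-cycle;
\item[(ii)] deforming $(z,T,\theta)$ continuously through relative choreographies;
\item[(iii)] relabeling the masses, reflecting the plane or reversing time.
\end{enumerate}
A simple choreography is \textbf{main} if every way of deriving it uses (i) only with $r=1$. Two simple choreographies are \textbf{distinct} if they are not derived from a common relative choreography.
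\end{dfn}

Operation (ii) includes rescaling, passing to a rotating frame, following a subharmonic branch and continuing in the angular momentum. Since (ii) and (iii) are reversible, main choreographies are counted up to these two operations. We allow deformations through arbitrary paths, whereas \cite{CGMS02,Yu17} have families of solutions in mind. This can only lower the count.

Our solutions combine motions on two scales. Let $N=mn$, with $m$ prime and $n\ge3$. The large scale motion is a linear chain of $n$ masses. For $\om\in\Omega_n:=\{\pm1\}^{n-1}$ put
\begin{align*}
\Lambda_n&=\Big\{x\in H^1(\rr/n\zz,\cc):\ x(-t)=\overline{x(t)},\ \int_0^nx\,dt=0\Big\},\\
\Lambda_{n,\om}&=\{x\in\Lambda_n:\ \om_j\Im x(j/2)\ge0\ \text{ for } 0<j<n\}.
\end{align*}
Let $\cS_\om$ be the set of those minimizers of $\ac_n$ on $\Lambda_{n,\om}$ for which $\Re x(0)\le\Re x(n/2)$. In Lemma \ref{lm chain} we deduce from Yu's theorem that $\cS_\om$ is nonempty and compact, and that each $x\in\cS_\om$ is collision-free with
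\begin{equation}\label{eq:chain}
\Re x \text{ strictly increasing on }[0,n/2],\qquad \om_j\Im x(j/2)>0\quad(0<j<n).
\end{equation}

The small scale motion is a regular $m$-gon which turns $K$ times in one period. Its angular velocity is $\nu$ and its radius is $\ep\rho$, where
\begin{equation}\label{eq:scales}
\nu=\frac{2\pi K}{N},\qquad \ep=\nu^{-2/3},\qquad \rho^3=\frac14\sum_{l=1}^{m-1}\frac1{\sin(\pi l/m)} .
\end{equation}

\begin{thm}\label{thm 1}
For each prime $m$ there is a set $\cK$ of positive integers $K\equiv1 \pmod m$, of positive lower density, with the following property. Let $n\ge3$, $N=mn$ and $\om\in\Omega_n$. Then for every large $K\in\cK$, equation \eqref{eq:newton} has a collision-free $N$-periodic solution
\begin{equation}\label{eq:form}
q^K(t)=m^{1/3}x^K(t)+\ep e^{i\nu t}\big(\rho+o(1)\big),\qquad x^K\in\Lambda_n .
\end{equation}
As $K\to\infty$, the term $o(1)$ tends to zero uniformly in $t$, the $H^1$ distance from $x^K$ to $\cS_\om$ tends to zero, and $\ac_N(q^K)=\frac32N\rho^2\nu^{2/3}+O(1)$.
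\end{thm}

Replacing a mass by a tight cluster is known as \emph{cabling}, and the idea goes back to lunar theory. The closest earlier results are these.
\begin{itemize}
\item Fontaine and Garc\'ia-Azpeitia \cite{FG1,FG2} cable nondegenerate central configurations with binaries and with small central configurations, including polygons. We share their strategy of splitting the action and making a Lyapunov--Schmidt reduction in Fourier series.
\item Barutello and Terracini \cite{BT04} find clustered choreographies as minimizers in rotating frames.
\end{itemize}
Cabling a rotating polygon with polygons typically gives a multiply traveled relative choreography (see Remark \ref{rem circle}). We therefore cable a motion which is neither rigid nor known to be nondegenerate. The clusters then feel a time dependent tidal force, which causes small divisors. We first solve for the clusters by a contraction argument, and then find the large scale motion by minimization. Persistence of minimizers is also used, for another purpose, in \cite{LXZ}.

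Assuming Theorem \ref{thm 1}, we now prove the \textbf{Main Theorem}.

\begin{proof}
Let $m$ be the least prime factor of $N$, so that $n=N/m\ge3$. Take $\om=(1,-1,\dots,-1)$, and let $z^K$ be the simple choreography given by $q^K$.

\emph{Step 1: invariants.} As in \cite{Mo98}, we pass to shapes. For a relative choreography and three different indices $j,k,l$, the function
$$s_{jkl}=\frac{z_l-z_j}{z_k-z_j}:\ \rr/NT\zz\to\cc\setminus\{0,1\}$$
is a loop. Let $D(z)$ be the largest absolute value of the winding numbers of these loops about $0$.

Operation (i) replaces each loop by its $r$-th power, and (ii) changes it by a free homotopy. Operation (iii) permutes, reflects or reverses the loops. Suppose $z$ is derived from $z'$, and let $R$ be the product of the integers $r$ used. Then $R$ is coprime to $N$, we have $D(z)=R\,D(z')$, and each loop $s_{jkl}$ of $z$ represents an $R$-th power in the free group $\pi_1(\cc\setminus\{0,1\})$.

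\emph{Step 2: the chain.} Let $x\in\cS_\om$ and $0<j<n$. By \eqref{eq:chain} and the symmetry of $x$, the function $\Re\Delta_jx$ is positive on $(-\frac j2,\frac{n-j}2)$ and negative on $(\frac{n-j}2,n-\frac j2)$. Moreover
$$\Delta_jx(-\tfrac j2)=2i\Im x(\tfrac j2),\qquad \Delta_jx(\tfrac{n-j}2)=-2i\Im x(\tfrac{n-j}2).$$
So the winding number of $\Delta_jx$ over $[0,n]$ is
\begin{equation}\label{eq:winding}
\lambda_j=-\tfrac12(\om_j+\om_{n-j}).
\end{equation}
For our $\om$ this gives $\lambda_1=\lambda_{n-1}=0$, and $\lambda_j=1$ for the other $j$.

Let $c\in\pi_1(\cc\setminus\{0,1\})$ be represented by the loop $\Delta_2x/\Delta_1x$ on $[0,n]$. We claim that $c$ is nontrivial and is not a proper power. If $n\ge4$, this holds because its winding number about $0$ is $\lambda_2-\lambda_1=1$.

If $n=3$, we read the braid of $x(t),x(t+1),x(t+2)$ from the real parts. By \eqref{eq:chain}, crossings occur exactly at $t\in\frac12\zz$. At half-integers the two left strands cross, and the one moving right passes above. At integers the two right strands cross, and the one moving right passes below. In Artin's generators the braid is thus
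$$(\sigma_1\sigma_2^{-1})^3=\sigma_1^2\sigma_2^2\sigma_1^{-2}\sigma_2^{-2}.$$
To check this identity, note that both sides have exponent sum zero and the same image $\left(\begin{smallmatrix}13&8\\8&5\end{smallmatrix}\right)$ under the standard map to $SL_2(\zz)$. The group $\pi_1(\cc\setminus\{0,1\})$ is the pure braid group on three strands modulo its center, and it is freely generated by $\sigma_1^2$ and $\sigma_2^2$. Hence $c$ is conjugate to the commutator of two free generators, and the claim follows.

\emph{Step 3: the cabled chain.} Let $K$ be large, and let $x\in\cS_\om$ be closest to $x^K$. By \eqref{eq:form} and the compactness of $\cS_\om$, the linear homotopy from $q^K$ to $m^{1/3}x$ creates no collision between masses whose indices differ modulo $n$. Therefore the loop $s_{012}$ of $z^K$ represents $c^m$.

Suppose $z^K$ is derived from some $z'$. By Step 1, $c^m=b^R$ for some $b$. In a free group the centralizer of a nontrivial element is cyclic, so the centralizer of $c^m$ is generated by $c$. Thus $b$ is a power of $c$, and $R$ divides $m$. Since $R$ is coprime to $N$, we get $R=1$. So $z^K$ is main, and $D(z')=D(z^K)$.

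Over $[0,N]$, the loop $\Delta_jq^K$ has winding number $m\lambda_{j\bmod n}\in\{0,m\}$ if $n\nmid j$, and this number is $0$ for $j=1$. If $j=ln$ with $0<l<m$, then
$$\Delta_jq^K=\ep e^{i\nu t}\big((e^{2\pi il/m}-1)\rho+o(1)\big),$$
which has winding number $K$. Hence $D(z^K)=K$, and different values of $K$ give distinct choreographies. Finally, $\ac_N(q^K)=O(K^{2/3})$ and $\cK$ has positive lower density, which gives the bound $c_NA^{3/2}$.
\end{proof}

Section \ref{sec proof} contains the proof of Theorem \ref{thm 1}. Section \ref{sec other} gives examples and further families. A lemma on the normal frequencies of the regular polygon is proved in the Appendix.

\textbf{Notations:}
\begin{itemize}
\item $\zeta=e^{2\pi i/m}$, and all congruences below are modulo $m$;
\item the Fourier series of an $N$-periodic function is $f=\sum_kf_ke^{2\pi ikt/N}$, so $f(-t)=\overline{f(t)}$ holds exactly when all $f_k$ are real;
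\item $\av f(t)=\frac1m\sum_{l=0}^{m-1}f(t+ln)$ is the projection onto the modes $k\equiv0$, that is, onto the $n$-periodic functions;
\item for functions of $t$, a prime denotes $\nu^{-1}d/dt$;
\item $C$ denotes positive constants that may depend on $m,n,\om$, but not on $K$.
\end{itemize}

\section{Proof of Theorem \ref{thm 1}}\label{sec proof}

We begin with the result that we take from \cite{Yu17}. Let $\Lambda^+_\om$ consist of the loops $x\in H^1(\rr/n\zz,\cc)$ such that $x(-t)=\overline{x(t)}$, $\om_j\Im x(j/2)\ge0$ for $0<j<n$, $\Re x(0)\le0\le\Re x(n/2)$, and
$$\Re x(\tfrac j2)\le\Re x(t)\le\Re x(\tfrac{j+1}2)\qquad\text{for } t\in[\tfrac j2,\tfrac{j+1}2],\ 0\le j<n .$$

\begin{thm}[Yu {\cite[Section 2]{Yu17}}]\label{thm Yu}
For $n\ge3$ and $\om\in\Omega_n$, the action $\ac_n$ attains its minimum on $\Lambda_\om^+$. Every minimizer is collision-free, and its real part is strictly increasing on $[0,n/2]$.
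\end{thm}

We need these loops to minimize in a full neighborhood, so we remove the monotone constraints. The rearrangement below is a global form of the reflection used in \cite[Lemma 2.1]{Yu17}. Distances in $\Lambda_n$ are taken in the $H^1$ norm.

\begin{lm}\label{lm chain}
The set $\cS_\om$ is nonempty and compact. Its elements are collision-free and satisfy \eqref{eq:chain}. There is a $\delta_0>0$ such that the functions $|\Delta_jx|$, $0<j<n$, have a uniform positive lower bound on
$$U=\{x\in\Lambda_n:\dist(x,\cS_\om)\le\delta_0\},$$
and such that for $0<\delta\le\delta_0$,
\begin{equation}\label{eq:gap}
\inf\{\ac_n(x):x\in\Lambda_n,\ \dist(x,\cS_\om)=\delta\}>\min_{\Lambda_{n,\om}}\ac_n .
\end{equation}
\end{lm}

\begin{proof}
The set $\Lambda_{n,\om}$ is weakly closed, and $\ac_n$ is coercive on it because its loops have mean zero. The kinetic and potential parts of $\ac_n$ are each weakly lower semicontinuous. So every minimizing sequence has a subsequence converging weakly to a minimizer, and both parts converge along it. Convergence of the kinetic part makes the convergence strong. In particular the set of minimizers is nonempty and compact.

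Let $x$ be a minimizer. Define an $n$-periodic loop $\tilde x$ by
$$\tilde x(t)=\int_0^{|t|}|\Re\dot x(s)|\,ds+i\Im x(t),\qquad |t|\le n/2 .$$
Then $\tilde x\in\Lambda_\om^+$, its kinetic energy equals that of $x$, and $|\Delta_j\tilde x|\ge|\Delta_jx|$ for all $j$. Each loop of $\Lambda^+_\om$ is a real translate of a loop of $\Lambda_{n,\om}$, so
$$\ac_n(\tilde x)\le\ac_n(x)\le\min_{\Lambda_\om^+}\ac_n\le\ac_n(\tilde x).$$
Hence Theorem \ref{thm Yu} applies to $\tilde x$, and $|\Delta_jx|=|\Delta_j\tilde x|$ everywhere. Thus $x$ is collision-free. Evaluating $\Delta_jx$ at $-j/2$ shows that $\Im x(j/2)\ne0$.

The equality for $j=1$ gives
$$\Big|\int_t^{t+1}\Re\dot x\,ds\Big|=\int_t^{t+1}|\Re\dot x|\,ds>0,\qquad 0\le t\le \tfrac n2-1 .$$
By continuity, the integral on the left has a sign independent of $t$. It follows that $\Re x=\pm\Re\tilde x+\text{const}$. The map $x\mapsto-\bar x$ preserves the set of minimizers and exchanges the two signs. This proves the first two assertions.

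By compactness we may choose $\delta_0$ so small that the lower bound on $|\Delta_jx|$ holds on $U$, that $U\subset\Lambda_{n,\om}$, and that $\Re x(0)<\Re x(n/2)$ on $U$. If \eqref{eq:gap} failed, a minimizing sequence would converge strongly to an element of $\cS_\om$ at distance $\delta$ from $\cS_\om$, which is absurd.
\end{proof}

From now on $K\equiv1$, so that $e^{i\nu n}=\zeta$. We look for a solution of the form
$$q=X+w,\qquad X=m^{1/3}x,\quad x\in U,\quad\av w=0 .$$
Here $X$ is the center of mass of the cluster containing $z_0$. Since $\dot X$ and $\dot w$ are orthogonal in $L^2$, the action splits as
\begin{equation}\label{eq:split}
\ac_N(q)=m^{5/3}\ac_n(x)+\mathcal I(w)+\mathcal R(x,w),
\end{equation}
where
\begin{align*}
\mathcal I(w)&=\int_0^N\Big(\frac12|\dot w|^2+\frac12\sum_{l=1}^{m-1}\frac1{|\Delta_{ln}w|}\Big)dt,\\
\mathcal R(x,w)&=\frac12\int_0^N\sum_{0<j<N,\ n\nmid j}\Big(\frac1{|\Delta_jX+\Delta_jw|}-\frac1{|\Delta_jX|}\Big)dt .
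\end{align*}

Suppose $q$ is collision-free. The differential $d\ac_N(q)$ vanishes on all $v$ with $\av v=0$ if and only if
\begin{equation}\label{eq:inner}
\ddot w-\sum_{l=1}^{m-1}\phi(\Delta_{ln}w)=F-\av F,
\end{equation}
where
$$F=\sum_{0<j<N,\ n\nmid j}\big(\phi(\Delta_jX+\Delta_jw)-\phi(\Delta_jX)\big).$$
Here we used that $\av{\sum_l\phi(\Delta_{ln}w)}=0$, which holds because $\phi$ is odd.

We will solve \eqref{eq:inner} for every $x\in U$. A small torque acting over many revolutions can shift the phase of a cluster much more than it changes its shape. So we make the phase a separate unknown and write
\begin{equation}\label{eq:ansatz}
w=\ep e^{i(\nu t+\psi)}(\rho+u),\qquad\psi(t)=\nu\int_0^t\eta(s)\,ds .
\end{equation}

To describe the unknowns $u$ and $\eta$, put $\|f\|_p=\sum_k(1+|k|/K)^p|f_k|$. Let $W$ be the Banach algebra of $N$-periodic functions with $\|f\|_0<\infty$. Its norm does not depend on $K$, and it is preserved by translations, by conjugation and by multiplication by $e^{i\nu t}$. The Cauchy--Schwarz inequality gives
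\begin{equation}\label{eq:tail}
\sum_{|k|>L}|f_k|\le CL^{-1/2}\|f\|_{H^1}\qquad(L>0),
\end{equation}
so $H^1$ embeds compactly in $W$. We use two real Banach spaces.
\begin{itemize}
\item $Z$ consists of the $f\in W$ with real Fourier coefficients and with $f_k=0$ for $k\equiv-1$. Equivalently, $f(-t)=\overline{f(t)}$ and $\av{e^{i\nu t}f}=0$. Its norm is $\|\cdot\|_0$.
\item $Y$ consists of the pairs $y=(u,\eta)$ with $|y|:=\|u\|_2+\|\eta\|_1<\infty$, such that $u\in Z$, $\av u$ is real-valued, and $\eta$ is real-valued, even, $n$-periodic and of mean zero.
\end{itemize}

For $y\in Y$, the function $\psi$ is real, odd and $n$-periodic. So multiplication by $e^{\pm i\psi}$ preserves $Z$, and $w$ satisfies $w(-t)=\overline{w(t)}$ and $\av w=0$. Since $\ep^3\nu^2=1$, equation \eqref{eq:inner} becomes
\begin{equation}\label{eq:scaled}
\mathcal F(y)=g(x,y),
\end{equation}
where
\begin{align*}
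\mathcal F(y)&=u''+2i(1+\eta)u'+\big(i\eta'-(1+\eta)^2\big)(\rho+u)-G(\rho+u),\\
G(p)(t)&=\sum_{l=1}^{m-1}\phi\big(\zeta^lp(t+ln)-p(t)\big),\\
g(x,y)&=\ep^2e^{-i(\nu t+\psi)}(F-\av F).
\end{align*}
Each side of \eqref{eq:inner} has real Fourier coefficients and is annihilated by $\av\cdot$. Hence each side of \eqref{eq:scaled} belongs to $Z$.

The choice of $\rho$ in \eqref{eq:scales} gives $G(\rho)=-\rho$, so $\mathcal F(0)=0$. The identity
\begin{equation}\label{eq:binomial}
\phi(a+h)=\phi(a)\,(1+h/a)^{-1/2}(1+\bar h/\bar a)^{-3/2}
\end{equation}
expands $G$ near $\rho$ in a convergent power series in $W$. The other terms of $\mathcal F$ are polynomials in $u,u',u'',\eta,\eta'$, whose norms in $W$ are at most $|y|$. So, on a ball in $Y$ whose radius is independent of $K$, the map $\mathcal F$ is smooth and
\begin{equation}\label{eq:Q}
\mathcal F(y)=\cM y+Q(y),\qquad\|Q(y)\|_0\le C|y|^2,\qquad\|DQ(y)\|\le C|y|,
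\end{equation}
where $\cM y=u''+2iu'-u-DG(\rho)u+i\rho\eta'-2\rho\eta$.

To compute $\cM$, introduce the even, $m$-periodic sequence
$$\mu_k=\frac1{4\rho^3}\sum_{l=1}^{m-1}\frac{\sin^2(\pi kl/m)}{\sin^3(\pi l/m)},\qquad \mu_0=0,\quad\mu_1=1 .$$
We have
\begin{equation}\label{eq:Dphi}
D\phi(a)h=-\tfrac12|a|^{-3}h-\tfrac32a^2|a|^{-5}\bar h
\end{equation}
and $(\zeta^l-1)^2=-\zeta^l|\zeta^l-1|^2$. For $e_k=e^{2\pi ikt/N}$, pairing $l$ with $m-l$ gives
\begin{align*}
DG(\rho)e_k&=\sum_{l=1}^{m-1}\frac{\frac12(1-\zeta^{l(k+1)})e_k+\frac32(\zeta^{-lk}-\zeta^l)e_{-k}}{8\rho^3\sin^3(\pi l/m)}\\
&=\tfrac12\mu_{k+1}e_k+\tfrac32(1-\mu_k)e_{-k}.
\end{align*}
Thus, with $\xi=k/K$, the equation $\cM y=f$ reads
\begin{equation}\label{eq:fourier}
\big[(1+\xi)^2+\tfrac12\mu_{k+1}\big]u_k+\tfrac32(1-\mu_k)u_{-k}+\rho(2+\xi)\eta_k=-f_k,\qquad k\in\zz .
\end{equation}
If $k\equiv j\not\equiv0,\pm1$, the equations with indices $k$ and $-k$ form a system for $(u_k,u_{-k})$ with determinant
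$$P_j(\xi)=\big[(1+\xi)^2+\tfrac12\mu_{j+1}\big]\big[(1-\xi)^2+\tfrac12\mu_{j-1}\big]-\tfrac94(\mu_j-1)^2 .$$
Such $j$ exist only for $m\ge5$. Note that $P_{-j}(\xi)=P_j(-\xi)$.

\begin{lm}\label{lm roots}
Let $m\ge5$ be prime and $j\not\equiv0,\pm1$.
\begin{enumerate}
\item[(a)] $P_j(k)>0$ for every integer $k\equiv j$.
\item[(b)] All real roots of $P_j$ are simple. If $m=5$, there are none.
\end{enumerate}
\end{lm}

The proof is given in the Appendix. Part (a) lets us avoid resonances, and part (b) limits the loss from small divisors to one power of $K$.

For $j\not\equiv0,\pm1$, let $R_j$ be the set of real roots of $P_j$, and let $R_*$ be the union of these finitely many sets. By (a) there is a $\gamma\in(0,1)$ with $\dist(\tau,j+m\zz)\ge2\gamma$ for all such $j$ and all $\tau\in R_j$. Define
\begin{equation}\label{eq:K}
\cK=\{1+m\kappa:\ \kappa\in\zz,\ \kappa\ge1,\ \dist(\kappa\tau,\zz)<\gamma/m\ \text{ for all }\tau\in R_*\}.
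\end{equation}
The multiples of a point of a torus are equidistributed in the closed subgroup they generate, and each neighborhood of $0$ in that subgroup has positive Haar measure. So $\cK$ has positive lower density.

\begin{lm}\label{lm linear}
For $K\in\cK$ the operator $\cM:Y\to Z$ is invertible, and
\begin{equation}\label{eq:lin1}
|\cM^{-1}f|\le CK\|f\|_0 .
\end{equation}
If $\alpha,\beta\in H^1(\rr/n\zz,\cc)$ have real Fourier coefficients and $\alpha$ is real-valued, then $\alpha+\beta e^{-2i\nu t}\in Z$ and
\begin{equation}\label{eq:lin2}
|\cM^{-1}(\alpha+\beta e^{-2i\nu t})|\le CK^{1/2}\big(\|\alpha\|_{H^1}+\|\beta\|_{H^1}\big).
\end{equation}
\end{lm}

\begin{proof}
Put $R_j=\{0,1,-1\}$ for $j\equiv0$, and $R_j=\emptyset$ for $j\equiv\pm1$. Define $d_0=1$ and
$$d_k=\min\{1,\dist(k/K,R_k)\}\quad(k\ne0),$$
so that $d_{-k}=d_k$. We claim that $d_k\ge\gamma/K$. If $k\equiv0$ and $k\ne0$, this holds because $k\ne\pm K$. If $k\not\equiv0,\pm1$ and $\tau\in R_k$, then $K\tau$ lies within $\gamma$ of $\tau+m\zz$ by \eqref{eq:K}, so $|k-K\tau|\ge\gamma$. In the other cases $d_k=1$.

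Next we show that \eqref{eq:fourier} determines the coefficients of $y$ uniquely, with
\begin{equation}\label{eq:mode}
(1+|\xi|)^2|u_k|+(1+|\xi|)|\eta_k|\le Cd_k^{-1}\big(|f_k|+|f_{-k}|\big).
\end{equation}

\emph{Case 1}: $k\equiv0$. The definition of $Y$ requires $u_{-k}=u_k$, $\eta_{-k}=\eta_k$ and $\eta_0=0$. For $k=0$ we get $u_0=-f_0/3$. For $k\ne0$, put $f^\pm=(f_k\pm f_{-k})/2$. The equations with indices $\pm k$ are equivalent to
$$(\xi^2+3)u_k+2\rho\eta_k=-f^+,\qquad \xi(2u_k+\rho\eta_k)=-f^- .$$
Their solution is
\begin{equation}\label{eq:kepler}
u_k=\frac{2f^-/\xi-f^+}{\xi^2-1},\qquad\rho\eta_k=-\frac{f^-}\xi-2u_k,
\end{equation}
and it satisfies \eqref{eq:mode}.

\emph{Case 2}: $k\equiv\pm1$. Here $\eta_k=0$ and $\mu_k=1$. If $k\equiv-1$, then $u_k=0$ and both sides of \eqref{eq:fourier} vanish. Otherwise $m\ge3$, so $\mu_2>0$, and $u_k=-f_k/[(1+\xi)^2+\frac12\mu_2]$.

\emph{Case 3}: $k\not\equiv0,\pm1$. Again $\eta_k=0$. The polynomial $P_k$ is a monic quartic whose real roots are simple, so $|P_k(\xi)|\ge C^{-1}d_k(1+|\xi|)^4$. Cramer's rule gives \eqref{eq:mode}.

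Summing \eqref{eq:mode}, we obtain $|y|\le C\sum_kd_k^{-1}|f_k|$. This proves invertibility and \eqref{eq:lin1}.

Now let $f=\beta e^{-2i\nu t}$. Its coefficients $f_k=\beta_{k+2K}$ vanish unless $k\equiv-2$, so $f\in Z$. We have $-2\notin R_{-2}$, by definition if $m\le3$ and by Lemma \ref{lm roots}(a) otherwise. Hence there is a $b>0$, independent of $K$, such that $d_k\ge b$ whenever $k\equiv-2$ and $|k+2K|\le bK$. By \eqref{eq:tail},
$$|\cM^{-1}f|\le C\sum_{|k|\le bK}|\beta_k|+CK\sum_{|k|>bK}|\beta_k|\le CK^{1/2}\|\beta\|_{H^1}.$$

For $f=\alpha$ only Case 1 occurs, and $f^-=0$ because $\alpha$ is even. By \eqref{eq:kepler}, the factor $d_k^{-1}$ in \eqref{eq:mode} can then be omitted for $|k|\le K/2$. The same splitting of the sum completes the proof of \eqref{eq:lin2}.
\end{proof}

The tidal force $g$ has size $K^{-2}$, so \eqref{eq:lin1} alone just fails to give a contraction. However, the leading part of $g$ has the form required in \eqref{eq:lin2}.

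\begin{prop}\label{prop inner}
For every large $K\in\cK$ and every $x\in U$, equation \eqref{eq:scaled} has a unique solution $y_K(x)\in Y$ with $|y_K(x)|\le K^{-5/4}$. The map $y_K$ is $C^1$ in the interior of $U$, and it takes weakly convergent sequences in $U$ to convergent sequences in $Y$.
\end{prop}

\begin{proof}
By Lemma \ref{lm chain}, for $n\nmid j$ the functions $1/\Delta_jX$ and $\phi(\Delta_jX)$ are bounded in $H^1$, and hence in $W$, uniformly for $x\in U$. So \eqref{eq:binomial} expands $F$ in a power series in the $\Delta_jw$ and their conjugates, which converges for small $\|w\|_0$ uniformly in $x$.

Since $\av w=0$, we have $\sum_{l=0}^{m-1}\Delta_{j+ln}w=-mw$. Together with \eqref{eq:Dphi} this gives
$$F=\alpha w+\beta\bar w+F_2,\qquad\|F_2\|_0\le C\|w\|_0^2,\qquad\|D_wF_2\|\le C\|w\|_0,$$
where
$$\alpha=\frac m2\sum_{j=1}^{n-1}\frac1{|\Delta_jX|^3},\qquad\beta=\frac{3m}2\sum_{j=1}^{n-1}\frac{(\Delta_jX)^2}{|\Delta_jX|^5}.$$
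The functions $\alpha$ and $\beta$ are $n$-periodic and uniformly bounded in $H^1$. Their Fourier coefficients are real, because $\Delta_jX(-t)=\overline{\Delta_{n-j}X(t)}$. Also $\av{\alpha w+\beta\bar w}=0$. Therefore $g=g_0+g_1$, with
\begin{align*}
g_0&=\ep^3\rho\big(\alpha+(\beta e^{-2i\psi})e^{-2i\nu t}\big),\\
g_1&=\ep^3\big(\alpha u+\beta e^{-2i(\nu t+\psi)}\bar u\big)+\ep^2e^{-i(\nu t+\psi)}(F_2-\av{F_2}).
\end{align*}

Let $|y|\le K^{-5/4}$, and recall that $\ep$ is a constant multiple of $K^{-2/3}$. The linear map $y\mapsto\psi\in H^1$ has norm at most $CK$. So $e^{\pm i\psi}$ and $e^{-2i\psi}$ are bounded in $H^1$, and their derivatives with respect to $y$ have norm at most $CK$. It follows that $\|w\|_0\le C\ep$ and $\|D_yw\|\le C\ep K$, and then
\begin{align*}
\|g_1\|_0&\le C(\ep^3|y|+\ep^4)\le CK^{-8/3},\\
\|D_yg_1\|&\le C(\ep^3+\ep^3K|y|+\ep^4K)\le CK^{-5/3}.
\end{align*}
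Apply \eqref{eq:lin2} to $g_0$ and to its derivative in $y$, which has the same form. Apply \eqref{eq:lin1} to $g_1$ and, using \eqref{eq:Q}, to $Q$. The result is
\begin{align*}
|\cM^{-1}g_0|&\le CK^{-3/2},&\|\cM^{-1}D_yg_0\|&\le CK^{-1/2},\\
|\cM^{-1}g_1|&\le CK^{-5/3},&\|\cM^{-1}D_yg_1\|&\le CK^{-2/3},\\
|\cM^{-1}Q|&\le CK^{-3/2},&\|\cM^{-1}DQ\|&\le CK^{-1/4}.
\end{align*}
So for large $K$ the map
$$y\mapsto\Psi(x,y):=\cM^{-1}\big(g(x,y)-Q(y)\big)$$
sends the closed ball of radius $K^{-5/4}$ into its interior, with Lipschitz constant at most $1/2$. Its fixed point is $y_K(x)$. Since $\Psi$ is $C^1$ in $(x,y)$, the implicit function theorem shows that $y_K$ is $C^1$.

Finally, fix $K$ and let $x_p\rightharpoonup x$ in $U$. For $0<j<n$, the functions $1/\Delta_jx_p$ and $\phi(\Delta_jx_p)$ converge uniformly and are bounded in $H^1$, so they converge in $W$. Hence $\Psi(x_p,y)\to\Psi(x,y)$ for each $y$ in the ball, and
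$$|y_K(x_p)-y_K(x)|\le2\,|\Psi(x_p,y_K(x))-\Psi(x,y_K(x))|\to0 .$$
\end{proof}

It remains to choose the large scale motion.

\begin{proof}[Proof of Theorem \ref{thm 1}]
Let $w_K(x)$ be given by \eqref{eq:ansatz} with $y=y_K(x)$. Since $\|u\|_0\le K^{-5/4}$ and $\|\psi\|_{H^1}\le CK^{-1/4}$, we have
\begin{equation}\label{eq:w}
w_K(x)(t)=\ep e^{i\nu t}\big(\rho+O(K^{-1/4})\big),
\end{equation}
uniformly in $t$ and in $x\in U$. For large $K$ the loop $m^{1/3}x+w_K(x)$ is therefore collision-free. Put
$$\Phi_K(x)=\ac_N\big(m^{1/3}x+w_K(x)\big),\qquad x\in U .$$
By \eqref{eq:split} and Proposition \ref{prop inner}, $\Phi_K$ is sequentially weakly lower semicontinuous on $U$ and $C^1$ in its interior.

In \eqref{eq:split} we have $\mathcal R=O(\ep)$, while
\begin{align*}
\mathcal I(w)&=\frac1{2\ep}\int_0^N\Big(|u'+i(1+\eta)(\rho+u)|^2+\sum_{l=1}^{m-1}\frac1{|\zeta^l(\rho+u(t+ln))-\rho-u(t)|}\Big)dt\\
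&=\ep^{-1}\big(\tfrac32N\rho^2+O(|y|)\big).
\end{align*}
As $\ep^{-1}K^{-5/4}\to0$, we get, uniformly on $U$,
\begin{equation}\label{eq:reduced}
\Phi_K(x)=\tfrac32N\rho^2\nu^{2/3}+m^{5/3}\ac_n(x)+o(1).
\end{equation}

Fix $\delta\in(0,\delta_0)$. The set $\{x\in\Lambda_n:\dist(x,\cS_\om)\le\delta\}$ is the sum of a compact set and a closed ball, so it is weakly compact. Let $x^K$ minimize $\Phi_K$ on it. By \eqref{eq:gap} and \eqref{eq:reduced}, $\dist(x^K,\cS_\om)<\delta$ for large $K$. Hence $d\Phi_K(x^K)=0$.

Put $q^K=m^{1/3}x^K+w_K(x^K)$. By \eqref{eq:inner}, $d\ac_N(q^K)$ vanishes on every $v$ with $\av v=0$. This includes $v=Dw_K(x^K)h$ for $h\in\Lambda_n$, so the chain rule shows that $d\ac_N(q^K)$ vanishes on $\Lambda_n$. It vanishes on constants by translation invariance. It also vanishes on every $v$ with $v(-t)=-\overline{v(t)}$, because the involution $q(t)\mapsto\overline{q(-t)}$ preserves $\ac_N$ and fixes $q^K$.

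These four subspaces span $H^1(\rr/N\zz,\cc)$. So $q^K$ is a collision-free critical point of $\ac_N$, and hence a classical solution of \eqref{eq:newton}. We now let $\delta$ tend to zero slowly enough as $K\to\infty$. The remaining assertions follow from \eqref{eq:w} and \eqref{eq:reduced}.
\end{proof}

\section{Simple choreographies along other linear chains}\label{sec other}

For $m=2,3,5$ the set $R_*$ is empty by Lemma \ref{lm roots}. So for these $m$, Theorem \ref{thm 1} holds for every large $K\equiv1$.

\begin{ex}
Let $n=3$ and $\om=(1,-1)$, so that the chain has the braid type of the Figure-Eight. With $m=2$, every large odd $K$ gives a main simple choreography of six masses, in which three tight binaries follow the chain. With $m=3$, every large $K\equiv1$ gives one of nine masses, grouped in three small, nearly equilateral triangles. In both cases a cluster comes back after time $3$ with its members cyclically permuted.
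\end{ex}

The proof of the Main Theorem used a single $\om$. When $n$ is large, almost all the others serve as well.

\begin{prop}
Let $m$ be prime and $n\ge4$. For all but at most $2^{[(n+1)/2]}$ of the $2^{n-1}$ elements $\om\in\Omega_n$, the solutions $q^K$ with $K\in\cK$ large are main and pairwise distinct.
\end{prop}

\begin{proof}
The product $\om_j\om_{n-j}$ is independent of $j$ for exactly $2^{[(n+1)/2]}$ elements $\om$. For any other $\om$, formula \eqref{eq:winding} gives indices $j,k$ with $\lambda_j=0$ and $\lambda_k=\pm1$. The loop $\Delta_kx/\Delta_jx$ then has winding number $\pm1$, so its class is nontrivial and is not a proper power. Step 3 in the proof of the Main Theorem, with $s_{0jk}$ in place of $s_{012}$, shows that $q^K$ is main. The invariant $D$ equals $K-m\min_l\lambda_l$, which determines $K$.
\end{proof}

\begin{rem}\label{rem circle}
A circular chain would not serve in the same way. Consider a collision-free curve
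$$q(t)=ae^{2\pi imt/N}+be^{2\pi iKt/N},$$
and let $r>1$ be a divisor of $K-m$ which is coprime to $N$. Choose $p$ with $pr-1\in N\zz$. Then $q(t+1/r)=e^{i\theta}q(t+p)$ for some $\theta$, so $q$ is a relative choreography traveled $r$ times.

This is the obstruction for $N=4$, where $m=n=2$ and $K-2$ is odd. For prime $N$, the masses cannot be divided into several equal clusters of more than one mass. We do not know whether the number of main simple choreographies is infinite for these values of $N$.
\end{rem}

\section{Appendix}

Here we prove Lemma \ref{lm roots}. The Fourier decomposition at a regular polygon is classical. It can be found, with the monotonicity of the sums $\mu_k$, in Garc\'ia-Azpeitia and Ize \cite{GI13}. The inequality $\mu_k<k^2$ is used in \cite{BT04}. We prove what we need of these facts. Write $a_l=\pi l/m$ and $S=4\rho^3=\sum_l1/\sin a_l$. Sums over $l$ run from $1$ to $m-1$ unless indicated otherwise.

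\begin{proof}[Proof of Lemma \ref{lm roots}]
(a) Let $k\equiv j$. Then $|k|\ge2$ and $\mu_{k\pm1}>0$. For integers $p$ we have $|\sin pa_l|\le|p|\sin a_l$, with strict inequality if $|p|\ge2$. Hence $(1\pm k)^2\ge\mu_{k\pm1}$, and at least one of these two inequalities is strict. Therefore
$$P_j(k)>\tfrac94\big(\mu_{k+1}\mu_{k-1}-(\mu_k-1)^2\big).$$
The right side is nonnegative, by the Cauchy--Schwarz inequality and the identity $\sin^2ka-\sin^2a=\sin((k+1)a)\sin((k-1)a)$.

(b) Put $h=(m-1)/2$. Since $P_{-j}(\xi)=P_j(-\xi)$, we may assume $2\le j\le h$. From $\sin^22a=4\sin^2a\,(1-\sin^2a)$ we get
\begin{equation}\label{eq:mu2}
\mu_2=4-\frac4S\sum_l\sin a_l=4-\frac4S\cot\frac\pi{2m}.
\end{equation}

If $m=5$, then $j=2$ and $\mu_3=\mu_2=4-\sqrt5>1$. So
$$P_2(\xi)\ge\xi^4-\xi^2+\tfrac94-\tfrac94(3-\sqrt5)^2\ge2-\tfrac94(3-\sqrt5)^2>0 .$$

From now on let $m\ge7$. Put $c_k=S^{-1}\sum_l\cos(2ka_l)/\sin a_l$. The addition formulas give
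\begin{equation}\label{eq:second}
\mu_{k+1}+\mu_{k-1}=2\mu_k+2c_k
\end{equation}
and, for $0\le k\le h$,
$$c_k-c_{k+1}=\frac2S\sum_l\sin((2k+1)a_l)=\frac2S\cot\frac{(2k+1)\pi}{2m}\ge0 .$$
So the sequence $\mu_{k+1}-\mu_k$ is concave for $0\le k\le h$. It equals $1$ at $k=0$ and $0$ at $k=h$. Also $c_1=\frac12\mu_2-1$ by \eqref{eq:second}. Hence
\begin{equation}\label{eq:mono}
\mu_{k+1}-\mu_k\ge1-\frac kh\ge0,\qquad c_k\le\frac{\mu_2}2-1\qquad(1\le k\le h).
\end{equation}

We claim that
\begin{equation}\label{eq:numbers}
\mu_2>2.09,\qquad\mu_3>8/3 .
\end{equation}
For $m=7$, direct evaluation gives $\mu_2=2.099\ldots$ and $\mu_3=2.753\ldots$. For $m\ge11$ we have $\cot\frac\pi{2m}<\frac{2m}\pi$ and
$$S>2\sum_{l=1}^5\frac m{\pi l}=\frac{2m}\pi\cdot\frac{137}{60}.$$
So \eqref{eq:mu2} gives $\mu_2>4-\frac{240}{137}>2.24$, and \eqref{eq:mono} gives $\mu_3\ge\mu_2+\frac35>2.84$. This proves \eqref{eq:numbers}.

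Put $A=\frac12\mu_{j+1}$ and $B=\frac12\mu_{j-1}$. Then
$$\frac{dP_j}{d\xi}=4\xi^3+2(A+B-2)\xi+2(B-A).$$
This cubic has exactly one real root provided
$$2(A+B-2)^3+27(A-B)^2>0 .$$
By \eqref{eq:mono} and \eqref{eq:numbers}, we have $A,B>1$ if $j\ge3$, and $B=\frac12$, $A>\frac43$ if $j=2$. The condition holds in both cases. So the only real critical point of $P_j$ is its global minimum. To exclude a multiple real root, it suffices to find one negative value of $P_j$.

From \eqref{eq:second} and \eqref{eq:mono} we get
$$A+B=\mu_j+c_j\le\tfrac32\mu_j-1 .$$
If $j\ge3$, then $\mu_j>8/3$, and so
$$(1+A)(1+B)\le\Big(1+\frac{A+B}2\Big)^2\le\Big(\frac12+\frac34\mu_j\Big)^2<\frac94(\mu_j-1)^2 .$$
Thus $P_j(0)<0$. If $j=2$, put $b=\mu_2-1>1.09$. Then $A\le\frac32b$, and
$$P_2(0.8)\le0.54\,(3.24+1.5\,b)-2.25\,b^2<0 .$$
The last inequality holds because this expression is negative at $b=1.09$ and decreasing for $b\ge1$.
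\end{proof}

\begin{thebibliography}{99}

\bibitem{BT04} V. Barutello and S. Terracini, \emph{Action minimizing orbits in the $n$-body problem with simple choreography constraint}, Nonlinearity 17 (2004), 2015--2039.

\bibitem{CDG} R. Calleja, E. Doedel and C. Garc\'ia-Azpeitia, \emph{Symmetries and choreographies in families bifurcating from the polygonal relative equilibrium of the $n$-body problem}, arXiv:1702.03990.

\bibitem{CF09} A. Chenciner and J. F\'ejoz, \emph{Unchained polygons and the $N$-body problem}, Regul. Chaotic Dyn. 14 (2009), 64--115.

\bibitem{CGMS02} A. Chenciner, J. Gerver, R. Montgomery and C. Sim\'o, \emph{Simple choreographic motions of $N$ bodies: a preliminary study}, in Geometry, Mechanics, and Dynamics, Springer, New York, 2002, 287--308.

\bibitem{CM00} A. Chenciner and R. Montgomery, \emph{A remarkable periodic solution of the three-body problem in the case of equal masses}, Ann. of Math. 152 (2000), 881--901.

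\bibitem{FT04} D. L. Ferrario and S. Terracini, \emph{On the existence of collisionless equivariant minimizers for the classical $n$-body problem}, Invent. Math. 155 (2004), 305--362.

\bibitem{FG1} M. Fontaine and C. Garc\'ia-Azpeitia, \emph{Braids of the $N$-body problem by cabling a body in a central configuration}, arXiv:1906.07702.

\bibitem{FG2} M. Fontaine and C. Garc\'ia-Azpeitia, \emph{Braids of the $N$-body problem II: carousel solutions by cabling central configurations}, arXiv:2106.02071.

\bibitem{GI13} C. Garc\'ia-Azpeitia and J. Ize, \emph{Global bifurcation of planar and spatial periodic solutions from the polygonal relative equilibria for the $n$-body problem}, arXiv:1303.6319.

\bibitem{KKS} Y. Kajihara, E. Kin and M. Shibayama, \emph{A study of braids arising from simple choreographies of the planar Newtonian $N$-body problem}, arXiv:2505.01867.

\bibitem{KZ03} T. Kapela and P. Zgliczy\'nski, \emph{The existence of simple choreographies for the $N$-body problem---a computer-assisted proof}, Nonlinearity 16 (2003), 1899--1918.

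\bibitem{LXZ} H. Liang, Z. Xia and T. Zhou, \emph{Variational persistence of periodic and quasi-periodic orbits in symmetric $N$-body problems}, arXiv:2610.10101.

\bibitem{Mo98} R. Montgomery, \emph{The $N$-body problem, the braid group, and action-minimizing periodic solutions}, Nonlinearity 11 (1998), 363--376.

\bibitem{Mr93} C. Moore, \emph{Braids in classical dynamics}, Phys. Rev. Lett. 70 (1993), 3675--3679.

\bibitem{Sh14} M. Shibayama, \emph{Variational proof of the existence of the super-eight orbit in the four-body problem}, Arch. Ration. Mech. Anal. 214 (2014), 77--98.

\bibitem{Yu17} G. Yu, \emph{Simple choreographies of the planar Newtonian $N$-body problem}, Arch. Ration. Mech. Anal. 225 (2017), 901--935; arXiv:1509.04999.

\end{thebibliography}

\end{document}
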